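\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\Real}{\mathbb R}
\newcommand{\Cx}{\mathbb C}

\begin{document}

\title{A short proof of the neck expansion of harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yin proved that a bubbling sequence of harmonic maps from a surface has a uniform first order expansion in the neck region. We derive this theorem from the Cauchy integral formula and a continuity argument. The proof needs neither the energy identity nor the no-neck theorem, and it gives a smaller error in the relations between the coefficients.
\end{abstract}
\maketitle

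\section{Introduction}

Let $N$ be a closed Riemannian manifold, isometrically embedded in $\Real^m$. Harmonic maps from a surface to $N$ are the critical points of the energy $\frac12\int\abs{\nabla u}^2$. This energy is conformally invariant, and a sequence of harmonic maps with bounded energy may lose compactness by forming bubbles \cite{SU}.

We work in the setting of \cite{Y1}. Let $B_1\subset\Cx$ be the unit disk, and let $u_k:\bar B_1\to N$ be smooth harmonic maps with uniformly bounded energy such that

(i) $u_k$ converges in $C^\infty_{\rm loc}(\bar B_1\setminus\set0)$;

(ii) for some numbers $\lambda_k\in(0,1)$ tending to zero, $u_k(\lambda_k\,\cdot)$ converges in $C^\infty_{\rm loc}(\Cx)$ to a bubble $\omega$;

(iii) the sequence has no bubble other than $\omega$.

\noindent We write $z=e^{t+i\theta}$ and
\begin{equation*}
\eta=\abs z+\frac{\lambda_k}{\abs z}=e^t+\lambda_ke^{-t}.
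\end{equation*}
The neck is the annulus $\lambda_k/\delta\le\abs z\le\delta$. As $k\to\infty$ and then $\delta\to0$, the energy and the oscillation of $u_k$ on the neck tend to zero. These are the energy identity and the no-neck theorem (see \cite{Jost,DT,Parker,QT,LW}). Their proofs give $\abs z\abs{\nabla u_k}\le C\eta^{\beta}$ for some $\beta>0$. Yin \cite[Theorem 1.1]{Y1} went one order further. Our purpose is to give a short proof of his theorem, in the following form.

\begin{thm}\label{thm:main}
Let $u_k$ satisfy (i)--(iii). There are vectors $p_k,q_k,a_k,b_k,c_k,d_k\in\Real^m$, bounded independently of $k$, such that
\begin{equation*}
u_k=p_k+q_kt+e^t(a_k\cos\theta+b_k\sin\theta)+\lambda_ke^{-t}(c_k\cos\theta+d_k\sin\theta)+R_k,
\end{equation*}
where for all $\alpha,\delta\in(0,1)$ and all integers $j,l\ge0$,
\begin{equation}\label{eqn:remainder}
\abs{\partial_t^j\partial_\theta^lR_k}\le C\eta^{1+\alpha}\qquad\text{on}\quad[\log(\lambda_k/\delta),\log\delta]\times S^1.
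\end{equation}
In addition,
\begin{equation}\label{eqn:relations}
\abs{\abs{q_k}^2-2\lambda_k(a_k\cdot c_k+b_k\cdot d_k)}\le C\lambda_k^{1+\alpha},\qquad
\abs{a_k\cdot d_k-b_k\cdot c_k}\le C\lambda_k^{\alpha}.
\end{equation}
The constants $C$ may depend on the sequence and on $\alpha,\delta,j,l$, but not on $k$.
\end{thm}

Yin's theorem has $\alpha/2$ in place of $\alpha$ in \eqref{eqn:relations}; for the second relation, see the version recorded in \cite[Theorem 1]{QY}. The gain comes from our choice of coefficients. We read off $q_k,a_k,b_k,c_k,d_k$ from the Fourier coefficients of $z\partial_zu_k$ on the central circle $\abs z=\sqrt{\lambda_k}$. For instance, $q_k$ is the average of $\partial_tu_k$ over that circle.

The proof in \cite{Y1} starts from the decay $\eta^\beta$ and doubles the exponent repeatedly. Each step solves a Poisson equation by cutting the cylinder into unit pieces, correcting the solution for each piece by a harmonic polynomial, and summing. Later, Yin \cite{Y2} obtained the optimal gradient bound from three circle estimates and differential inequalities, and Hirsch and Lamm \cite{HL} gave a short proof of the decay for a small $\beta$. Qian and Yin \cite{QY} improved the remainder to $O(\eta^2)$ by one more application of the Poisson lemma of \cite{Y1}. We do not treat that endpoint here.

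Our argument works with $g=2z\partial_zu$, which satisfies $\abs{z\partial_{\bar z}g}\le C\abs g^2$. If $\abs g\le C\eta$, the expansion is obtained by expanding the Cauchy kernel to first order (Lemma \ref{lem:key}). The same lemma also proves the bound $\abs g\le C\eta$: it shows that the best constant $\mu$ in this bound, suitably scaled, satisfies $\mu\le C(\varepsilon+\mu^2)$ with $\varepsilon$ small. Thus no initial decay and no iteration of exponents are needed.

The ingredients are classical. Expanding a solution by applying the Cauchy formula to $\partial_zu$ goes back to Hartman and Wintner \cite{HW}. Removing Taylor terms from the kernel is an old device (see \cite{Bers}), and it is the counterpart of the harmonic corrections in \cite{Y1}. The Hopf differential is used to control the radial derivative as in \cite{SU,Parker}, and to relate the coefficients as in \cite{Y1}. Our contribution is to combine these so that one estimate gives both the optimal decay and the expansion.

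Section \ref{sec:pre} recalls the standard facts that we use. The key lemma is proved in Section \ref{sec:key}, and Theorem \ref{thm:main} in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

\subsection{The one bubble assumption}
We recall two results of Sacks and Uhlenbeck \cite{SU}. A sequence of harmonic maps from a planar domain to $N$ with bounded energy has a subsequence which converges locally smoothly away from finitely many points, and a bubble forms at each of these points. A harmonic map of finite energy extends smoothly across an isolated puncture. We need these only to put (iii) in its usual quantitative form (compare \cite{DT}).

\begin{lem}\label{lem:small}
For each $\varepsilon>0$ there is $\delta\in(0,1)$ such that, for all large $k$, we have $\abs z\abs{\nabla u_k}\le\varepsilon$ on $\set{\lambda_k/\delta\le\abs z\le\delta}$.
\end{lem}

\begin{proof}
Otherwise, along a subsequence, there are points $z_k$ with $r_k=\abs{z_k}\to0$, $r_k/\lambda_k\to\infty$ and $r_k\abs{\nabla u_k(z_k)}>\varepsilon$. Consider $u_k(r_k\,\cdot)$ on $\Cx\setminus\set0$ and pass to a further subsequence. Either a bubble forms at some point of $\Cx\setminus\set0$, or the maps converge locally smoothly to a nonconstant harmonic map of finite energy, which extends to $S^2$. In both cases we find a bubble at distance comparable to $r_k\gg\lambda_k$ from the origin. This contradicts (iii).
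\end{proof}

\subsection{The complex derivative}
For a harmonic map $u:\bar B_1\to N$, set
\begin{equation*}
g=2z\,\partial_zu=\partial_tu-i\,\partial_\theta u,\qquad\text{so that}\quad\abs g=\abs z\abs{\nabla u}.
\end{equation*}
On $\Cx^m$ we denote the Hermitian norm by $\abs{\,\cdot\,}$ and the complex \emph{bilinear} scalar product by a dot. The harmonic map equation is $\triangle u=A(u)(\nabla u,\nabla u)$, where $A$ is the second fundamental form of $N$. Since $\partial_{\bar z}g=\frac z2\triangle u$, there is $\Lambda=\Lambda(N)>0$ with
\begin{equation}\label{eqn:dbar}
\abs{z\,\partial_{\bar z}g}\le\Lambda\abs g^2.
\end{equation}
Also, $\triangle u$ is normal to $N$, so $\partial_{\bar z}(g\cdot g)=z\,g\cdot\triangle u=0$. Thus $g\cdot g$ is holomorphic in $B_1$ and vanishes at the origin. The mean value property gives the Pohozaev identity
\begin{equation}\label{eqn:poho}
\int_0^{2\pi}(g\cdot g)(re^{i\theta})\,d\theta=0,\qquad 0<r\le1.
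\end{equation}

\section{The key lemma on the annulus}\label{sec:key}

Fix $\lambda\in(0,1]$ and put
\begin{equation*}
\Omega_\lambda=\set{\lambda\le\abs z\le1},\qquad\Gamma=\{\abs z=\sqrt\lambda\},\qquad\eta=\abs z+\lambda/\abs z.
\end{equation*}
Note that $2\sqrt\lambda\le\eta\le2$ on $\Omega_\lambda$ and $\eta=2\sqrt\lambda$ on $\Gamma$. Let $\avg{\,\cdot\,}$ denote the average over $\Gamma$. For any $g\in C^1(\Omega_\lambda,\Cx^m)$ we write
\begin{equation}\label{eqn:split}
g=\gamma_0+\gamma_+z+\gamma_-\frac\lambda z+E,\qquad
\gamma_0=\avg g,\quad\gamma_+=\avg{g/z},\quad\gamma_-=\avg{gz/\lambda}.
\end{equation}
By this choice of coefficients,
\begin{equation}\label{eqn:orth}
\avg{z^nE}=0\qquad\text{for}\quad n=-1,0,1.
\end{equation}
In this section and in Section \ref{sub:decay}, $C$ is an absolute constant and $C_\alpha$ depends only on $\alpha$.

\begin{lem}\label{lem:key}
Assume that $\abs g\le K$ and $\abs{z\,\partial_{\bar z}g}\le K\eta^2$ on $\Omega_\lambda$. Then for every $\alpha\in(0,1)$,
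\begin{equation*}
\abs{\gamma_\pm}\le CK\qquad\text{and}\qquad\abs E\le C_\alpha K\eta^{1+\alpha}\quad\text{on}\quad\Omega_\lambda.
\end{equation*}
\end{lem}

\begin{proof}
If $\lambda\ge1/16$, then $\abs{\gamma_\pm}\le4K$, $\abs E\le10K$ and $\eta\ge1/2$, which suffices. So let $\lambda<1/16$.

Fix a smooth $\psi:\Real\to[0,1]$ with $\psi=1$ on $(-\infty,\frac12]$ and $\psi=0$ on $[1,\infty)$. Since $\eta>1$ on $\partial\Omega_\lambda$, the function $G=\psi(\eta)g$ extends by zero to an element of $C^1_c(\Cx,\Cx^m)$. Put $f=\frac1\pi\partial_{\bar z}G$. The cutoff acts only where $\eta\ge1/2$, and $\abs z\abs{\nabla\eta}\le\eta$. Hence
\begin{equation*}
G=g\ \text{ on }\Gamma,\qquad\abs{G-g}\le4K\eta^2,\qquad\abs{zf}\le CK\eta^2.
\end{equation*}
The circle $\Gamma$ divides $\Omega_\lambda$ into an outer half $\Omega^+$, where $\eta(\zeta)\le2\abs\zeta$, and an inner half $\Omega^-$, where $\eta(\zeta)\le2\lambda/\abs\zeta$. Therefore
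\begin{equation}\label{eqn:f}
\begin{aligned}
\abs{f(\zeta)}&\le CK\abs\zeta\le CK\abs\zeta^\alpha&&\text{on }\Omega^+,\\
\abs{f(\zeta)}&\le CK\lambda^2\abs\zeta^{-3}\le CK\lambda^{1+\alpha}\abs\zeta^{-2-\alpha}&&\text{on }\Omega^-.
\end{aligned}
\end{equation}

The Cauchy--Pompeiu formula \cite[Theorem 1.2.1]{Hor} says that $G(z)=\int\frac{f(\zeta)}{z-\zeta}$. Here and below, integrals are taken with respect to area in $\zeta$. We insert
\begin{equation*}
\frac1{z-\zeta}=-\frac1\zeta-\frac z{\zeta^2}+\frac{z^2}{\zeta^2(z-\zeta)}\ \text{ on }\Omega^+,\qquad
\frac1{z-\zeta}=\frac1z+\frac\zeta{z(z-\zeta)}\ \text{ on }\Omega^-,
\end{equation*}
and obtain, for all $z\in\Omega_\lambda$,
\begin{equation}\label{eqn:cauchy}
G(z)=-\int_{\Omega^+}\frac f\zeta-z\int_{\Omega^+}\frac f{\zeta^2}+\frac1z\int_{\Omega^-}f+I_+(z)+I_-(z),
\end{equation}
where
\begin{equation*}
I_+(z)=\int_{\Omega^+}\frac{z^2f(\zeta)}{\zeta^2(z-\zeta)},\qquad I_-(z)=\int_{\Omega^-}\frac{\zeta f(\zeta)}{z(z-\zeta)}.
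\end{equation*}
For $1<s<2$, scaling gives $\int_\Cx\abs\zeta^{-s}\abs{z-\zeta}^{-1}=C_s\abs z^{1-s}$ with $C_s<\infty$. Using this for $s=2-\alpha$ and $s=1+\alpha$, we get from \eqref{eqn:f}
\begin{equation}\label{eqn:I}
\abs{I_+(z)}\le C_\alpha K\abs z^{1+\alpha},\qquad\abs{I_-(z)}\le C_\alpha K(\lambda/\abs z)^{1+\alpha}.
\end{equation}

For $z\in\Gamma$ and $\zeta\notin\Gamma$, the kernels of $I_+$ and $I_-$ are geometric series containing only the powers $z^n$ with $n\ge2$ and $n\le-2$ respectively. By Fubini's theorem, $\avg{z^nI_\pm}=0$ for $n=-1,0,1$. Since $G=g$ on $\Gamma$, the first three terms in \eqref{eqn:cauchy} must be $\gamma_0$, $\gamma_+z$ and $\gamma_-\lambda/z$. Thus $E=I_++I_-+(g-G)$, and the bound for $E$ follows from \eqref{eqn:I}. Finally, by \eqref{eqn:f},
\begin{equation*}
\abs{\gamma_+}\le CK\int_{\abs\zeta\le1}\abs\zeta^{-1}\le CK,\qquad
\abs{\gamma_-}\le CK\lambda\int_{\abs\zeta\ge\lambda}\abs\zeta^{-3}\le CK.\qedhere
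\end{equation*}
\end{proof}

\section{$C^{1,\alpha}$ analysis of the neck}\label{sec:proof}

\subsection{The optimal decay}\label{sub:decay}
Now let $u:\bar B_1\to N$ be harmonic and $g=2z\partial_zu$. Lemma \ref{lem:key} gives no decay for $\gamma_0$. This is supplied by the Pohozaev identity.

\begin{lem}\label{lem:apriori}
Assume that $\abs g\le K$ and $\Lambda\abs g^2\le K\eta^2$ on $\Omega_\lambda$. Then the estimates of Lemma \ref{lem:key} hold, $\gamma_0$ is real, and
\begin{equation}\label{eqn:balance}
\abs{\abs{\gamma_0}^2+2\lambda\,\gamma_+\cdot\gamma_-}\le C_\alpha K^2\lambda^{1+\alpha}\qquad\text{for all }\alpha\in(0,1).
\end{equation}
Moreover, $\abs g\le C_0K\eta$ on $\Omega_\lambda$ for an absolute constant $C_0\ge1$.
\end{lem}

\begin{proof}
Lemma \ref{lem:key} applies by \eqref{eqn:dbar}. Since $\avg{\partial_\theta u}=0$, the vector $\gamma_0=\avg{\partial_tu}$ is real. We substitute \eqref{eqn:split} into \eqref{eqn:poho}. By \eqref{eqn:orth}, the terms linear in $E$ have average zero, so
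\begin{equation*}
0=\avg{g\cdot g}=\abs{\gamma_0}^2+2\lambda\,\gamma_+\cdot\gamma_-+\avg{E\cdot E}.
\end{equation*}
As $\eta=2\sqrt\lambda$ on $\Gamma$, this proves \eqref{eqn:balance}. Taking $\alpha=1/2$, we conclude that $\abs{\gamma_0}\le CK\sqrt\lambda\le CK\eta$. The other three terms in \eqref{eqn:split} are at most $CK\eta$ by Lemma \ref{lem:key}.
\end{proof}

The second assumption of Lemma \ref{lem:apriori} is quadratic in $g$, while the conclusion is linear. We can therefore remove this assumption by letting the annulus grow from its central circle.

\begin{lem}\label{lem:decay}
Let $0<\varepsilon\le\varepsilon_0:=(8C_0^2\Lambda)^{-1}$ and $\sqrt\lambda\le\delta\le1$. If $\abs g\le\varepsilon$ on $\set{\lambda/\delta\le\abs z\le\delta}$, then $\abs g\le2C_0\varepsilon\,\eta/\delta$ on the same annulus.
\end{lem}

\begin{proof}
For $\rho\in[\sqrt\lambda,\delta]$, define
\begin{equation*}
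\mu(\rho)=\rho\max_{\lambda/\rho\le\abs z\le\rho}\frac{\abs g}\eta.
\end{equation*}
This function is continuous, and $\mu(\sqrt\lambda)\le\varepsilon/2$. Consider the harmonic map $z\mapsto u(\rho z)$ and the annulus $\Omega_{\lambda/\rho^2}$. For these, the roles of $g$ and $\eta$ are played by $g(\rho z)$ and $\eta(\rho z)/\rho$. So Lemma \ref{lem:apriori} applies with $K=\varepsilon+\Lambda\mu(\rho)^2$, and it gives
\begin{equation*}
\mu(\rho)\le C_0\left(\varepsilon+\Lambda\mu(\rho)^2\right).
\end{equation*}
If $\mu(\rho)=2C_0\varepsilon$, the right hand side is at most $\frac32C_0\varepsilon$, which is absurd. Hence $\mu$ never takes the value $2C_0\varepsilon$, and by continuity $\mu(\delta)<2C_0\varepsilon$.
\end{proof}

\begin{rem}
Integrating the bound in Lemma \ref{lem:decay} shows that $u$ has energy at most $C\varepsilon^2$ and oscillation at most $C\varepsilon$ on the annulus. With Lemma \ref{lem:small}, this recovers the energy identity and the no-neck theorem under (i)--(iii).
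\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}
We drop the index $k$. Constants may now depend on the sequence and on $\alpha,\delta,j,l$, but not on $k$.

Let $\delta_0$ be given by Lemma \ref{lem:small} for $\varepsilon=\varepsilon_0$. For large $k$, Lemma \ref{lem:decay} gives $\abs g\le C\eta$ on $\set{\lambda/\delta_0\le\abs z\le\delta_0}$. On the rest of $\Omega_\lambda$ we have $\eta\ge\delta_0$, and $g$ is uniformly bounded there by (i) and (ii). After enlarging $C$ to cover the finitely many remaining $k$, we have
\begin{equation}\label{eqn:sharp}
\abs g\le C\eta\qquad\text{on}\quad\Omega_\lambda.
\end{equation}
Hence Lemma \ref{lem:apriori} applies with $K$ independent of $k$. Define real vectors by
\begin{equation*}
q=\gamma_0,\qquad a-ib=\gamma_+,\qquad c+id=-\gamma_-.
\end{equation*}
Then $a,b,c,d$ are uniformly bounded. Since
\begin{equation*}
-\gamma_+\cdot\gamma_-=(a\cdot c+b\cdot d)+i\,(a\cdot d-b\cdot c),
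\end{equation*}
taking real and imaginary parts in \eqref{eqn:balance} gives \eqref{eqn:relations}. In particular, $\abs q\le C\sqrt\lambda$.

Next, consider the harmonic function
\begin{align*}
P&=qt+\operatorname{Re}\left(\gamma_+z-\gamma_-\lambda/z\right)\\
&=qt+e^t(a\cos\theta+b\sin\theta)+\lambda e^{-t}(c\cos\theta+d\sin\theta).
\end{align*}
Let $p$ be the value of $u-P$ at $z=\sqrt\lambda$, and put $R=u-p-P$. The vector $p$ is uniformly bounded, because $N$ is compact and $\abs P\le C\sqrt\lambda\,(1+\abs{\log\lambda})$ on $\Gamma$. Since $2z\partial_zP=\gamma_0+\gamma_+z+\gamma_-\lambda/z$, we have $\partial_tR-i\,\partial_\theta R=E$. Therefore
\begin{equation*}
\abs{\partial_tR},\ \abs{\partial_\theta R}\le C\eta^{1+\alpha}\qquad\text{on}\quad\Omega_\lambda.
\end{equation*}
With $t_0=\frac12\log\lambda$ we have $\eta(t)=2\sqrt\lambda\cosh(t-t_0)$, so $\eta(s)\le2e^{-\abs{t-s}}\eta(t)$ for $s$ between $t_0$ and $t$. We integrate from the point $z=\sqrt\lambda$, where $R=0$, first along $\Gamma$ and then in the $t$ direction. This gives $\abs R\le C\eta^{1+\alpha}$ on $\Omega_\lambda$ and proves \eqref{eqn:remainder} for $j+l\le1$.

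The higher derivatives follow from the interior $L^p$ and Schauder estimates \cite[Chapters 6 and 9]{GT}. We use the coordinates $(t,\theta)$, with gradient $\tilde\nabla$ and Laplacian $\tilde\triangle$. Let $x$ be a point of $[\log(\lambda/\delta),\log\delta]\times S^1$, and let $D$ be the disk about $x$ of radius $\min\set{1,\abs{\log\delta}}$. Then $D$ lies in $\Omega_\lambda$, and on $D$ the weight $\eta$ is comparable to $\eta_x=\eta(x)\le2$. By \eqref{eqn:sharp}, the map $v=(u-u(x))/\eta_x$ is uniformly bounded in $C^1(D)$. It solves
\begin{equation*}
\tilde\triangle v=\eta_x\,A\big(u(x)+\eta_xv\big)(\tilde\nabla v,\tilde\nabla v),
\end{equation*}
so all its derivatives are uniformly bounded on the concentric disk $D'$ of half the radius. Consequently, each derivative of $\tilde\triangle R=\eta_x^2A(u)(\tilde\nabla v,\tilde\nabla v)$ is bounded by $C\eta_x^2$ on $D'$. Since also $\abs R\le C\eta_x^{1+\alpha}$ on $D'$, the interior estimates for $R$ give \eqref{eqn:remainder} at $x$ for all $j$ and $l$. \qed

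\end{document}
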